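\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}

\begin{document}

\title{\textsc{A Counting Proof of Kuhn's Theorem for Games of the Extensive Form with Unawareness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Foo and Schipper showed that in games of the extensive form with unawareness, each mixed strategy of a player with perfect recall is equivalent to a behavior strategy. We give a short proof by counting. Under perfect recall, the player remembers every move she has made. Under nondelusion, she remembers no more moves than she has made. Hence her memory is exact, and the theorem follows by conditioning on it. The proof never compares a player's earlier information sets across trees. We also show that the two conditions it uses are necessary whenever the player's decision nodes can be reached and she has at least two actions at each information set.
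\bigskip

\noindent \textbf{Keywords: } Perfect recall, mixed strategy, behavior strategy, unawareness.

\bigskip

\noindent \textbf{JEL-Classifications: } C72, D83.
\end{abstract}

\section{Introduction}

A player in a game of the extensive form can randomize once, over entire strategies, or anew each time she moves. Kuhn (1953) proved that a player with perfect recall loses nothing by using only the second method. Whatever a mixed strategy achieves can then be achieved by a behavior strategy.

Games with unawareness allow players to overlook parts of the game (e.g., Heifetz, Meier, and Schipper, 2013, Halpern and R\^{e}go, 2014, Feinberg, 2021). In the model of Heifetz, Meier, and Schipper (2013) there is a forest of trees, and the information set at a node may lie in a smaller tree than the node itself. Foo and Schipper (2026, Theorem 1) extended Kuhn's Theorem to this model. Their result is used by Schipper (2021) in the study of self-confirming equilibrium.

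The difficulty of the extension is that a node need not belong to its own information set. Perfect recall, in the form due to Selten (1975), says that the moves a player made on the way to a node were also made on the way to each node she considers possible. In a standard game the two nodes can be interchanged, so they have the same past moves. Under unawareness this symmetry is lost, and the player may believe in moves she never made. Foo and Schipper show by example that the theorem can then fail, and they exclude such beliefs with an axiom called Nondelusion.

Their proof, the only one we know for this model, has three stages. First, they show that a node and the nodes in its information set have the same ordered record of experience (their Remark 2). For this they follow a path through two trees and match the information sets at corresponding nodes, appealing to further axioms. Second, they deduce that these nodes are allowed by the same strategies (their Lemma 1). Third, following Maschler, Solan, and Zamir (2013, Chapter 6), they define a behavior strategy node by node, verify that it is well defined, and evaluate a telescoping product.

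We replace the matching by a count. The copy of a node in a smaller tree has no more predecessors than the node itself. So a player who has moved $\ell$ times remembers at most $\ell$ moves. Since she remembers the $\ell$ moves she did make, there is no room for a false one. The same count shows that these $\ell$ moves are distinct. No axiom about how information sets in different trees fit together is needed beyond the existence of the copy. Moreover, we attach the remembered moves directly to the information set, so there is no well-definedness to verify.

The remaining ingredients are not ours. Defining the behavior strategy by conditioning goes back to Kuhn (1953). We write it without division, as in the sequence form (Koller and Megiddo, 1992, von Stengel, 1996). The sequence form yields the shortest proof we know for standard games, but it starts from the fact that an information set determines the player's past moves, which is what must be proved here. Records of experience appear in Osborne and Rubinstein (1994), and Streufert (2012) treats histories as sets rather than sequences. Our contribution is the counting argument and the weaker hypothesis that it isolates.

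Section~\ref{model} describes the model and Section~\ref{strategies} defines strategies. The proof takes up the first part of Section~\ref{KT_section}. The subsections that follow, which the proof does not need, give a converse and two corollaries. Section~\ref{discussion} discusses the hypotheses.

\section{Games of the Extensive Form with Unawareness\label{model}}

We use the model of Foo and Schipper (2026) and keep their labels for the axioms. There is a finite set $I$ of players, possibly joined by nature, and a finite rooted tree $\bar{T}$. At each decision node $n$ a nonempty set of players is active. Each active player $i$ has a nonempty finite set of actions $A_i(n)$, and the profiles of these actions correspond bijectively to the immediate successors of $n$. Payoffs play no role in what follows.

Levels of awareness are given by a join-semilattice $\mathbf{T}$ of subtrees of $\bar{T}$ with greatest element $\bar{T}$. We write $T' \preceq T$ if all nodes of $T'$ are nodes of $T$. A subtree inherits from $\bar{T}$ the precedence relation, the active players, and the labeling of successors by action profiles, but its action sets may be smaller. Appearances of a node in different trees are regarded as different nodes and are called \emph{copies} of one another. Let $\mathbf{N}$ be the set of nodes of all trees, $T_n$ the tree containing $n \in \mathbf{N}$, and $\mathbf{D}_i \subseteq \mathbf{N}$ the set of nodes at which $i$ is active.

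Each $n \in \mathbf{D}_i$ is assigned a nonempty \emph{information set} $h_i(n) \subseteq \mathbf{D}_i$. Let $H_i$ be the collection of these sets. For nature, put $h_0(n) = \{n\}$; it then satisfies all conditions below and can be treated as one more player. For all $n \in \mathbf{D}_i$ we require:
\begin{itemize}
\item[I2] Introspection: $h_i(n') = h_i(n)$ for every $n' \in h_i(n)$.

\item[I4] No imaginary actions: $A_i(n') \subseteq A_i(n)$ for every $n' \in h_i(n)$.

\item[U0] Confined awareness: $h_i(n)$ is contained in a single tree $T' \preceq T_n$.

\item[U1] Nondelusion: The tree containing $h_i(n)$ has a copy of $n$, and this copy belongs to $h_i(n)$.
\end{itemize}
By I2 and I4, all nodes of $h \in H_i$ have the same action set $A_i(h)$, and $A_i(h_i(n)) \subseteq A_i(n)$. Foo and Schipper impose further axioms, among them I3, I5, U4, and U5. We do not use these, so our results hold with or without them.

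Write $m \lessdot_a n$ if $m \in \mathbf{D}_i$ strictly precedes $n$ in the same tree and $a$ is the action of $i$ at $m$ on the path to $n$. Player $i$ has \emph{perfect recall} if the following holds for all $n \in \mathbf{D}_i$.
\begin{itemize}
\item[I6] Perfect recall: If $m \lessdot_a n$ and $n' \in h_i(n)$, then $m' \lessdot_a n'$ for some $m'$ with $h_i(m') = h_i(m)$.
\end{itemize}

Fix a player $i$. A \emph{move} is a pair $(h, a)$ of an information set and an action of $i$. For $n \in \mathbf{N}$, let $d(n)$ be the number of nodes of $\mathbf{D}_i$ that strictly precede $n$ in $T_n$. For $n \in \mathbf{N}$ and $h \in H_i$, define
\begin{equation*}
R(n) := \{ (h_i(m), a) : m \lessdot_a n \}, \qquad K(h) := \bigcap_{n' \in h} R(n').
\end{equation*}
Thus $R(n)$ is the set of moves made on the way to $n$, and $|R(n)| \leq d(n)$. The set $K(h)$ consists of the moves that the player \emph{remembers} at $h$, in the sense that she made them at every node she considers possible.

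\section{Strategies\label{strategies}}

The set of \emph{pure strategies} of player $i$ is $S_i := \prod_{h \in H_i} A_i(h)$. A \emph{mixed strategy} is an element $\sigma_i$ of $\Delta(S_i)$, and a \emph{behavior strategy} is an element $\beta_i$ of $\prod_{h \in H_i} \Delta(A_i(h))$. At node $n$, the strategy $s_i$ plays $s_i(h_i(n))$, whereas $\beta_i$ draws an action from $\beta_i(h_i(n))$ independently of all other draws. A path may require an action $a \notin A_i(h)$ of which the player is unaware at $h$. For such an action we put $\beta_i(h)(a) := 0$. For a set $R$ of moves, let
\begin{equation*}
S_i[R] := \{ s_i \in S_i : s_i(h) = a \mbox{ for all } (h, a) \in R \}.
\end{equation*}

A profile of pure strategies \emph{reaches} $n$ if it prescribes every action on the path from the root of $T_n$ to $n$. Let $\rho(n \mid \sigma_i, s_{-i})$ and $\rho(n \mid \beta_i, s_{-i})$ be the probabilities of reaching $n$ when the others, including nature, use the pure profile $s_{-i}$. We call $\sigma_i$ and $\beta_i$ \emph{equivalent} if these probabilities agree for all $n \in \mathbf{N}$ and all $s_{-i}$.

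Both probabilities are zero unless $s_{-i}$ prescribes the other players' actions on the path to $n$. If it does, and $(h^0, a^0), \dots, (h^{L-1}, a^{L-1})$ are the successive moves of $i$ on that path, then by definition
\begin{equation}\label{reach}
\rho(n \mid \sigma_i, s_{-i}) = \sigma_i(S_i[R(n)]), \qquad \rho(n \mid \beta_i, s_{-i}) = \prod_{\ell = 0}^{L-1} \beta_i(h^\ell)(a^\ell).
\end{equation}

\section{Kuhn's Theorem\label{KT_section}}

The axioms enter the proof through one lower bound and one upper bound on what the player remembers.

\begin{lem}\label{bounds} Player $i$ has perfect recall if and only if
\begin{equation}\label{lower}
R(n) \subseteq K(h_i(n)) \quad \mbox{for all } n \in \mathbf{D}_i.
\end{equation}
Axioms U0 and U1 imply
\begin{equation}\label{upper}
|K(h_i(n))| \leq d(n) \quad \mbox{for all } n \in \mathbf{D}_i.
\end{equation}
\end{lem}

\noindent \textsc{Proof. } Condition I6 says that $R(n) \subseteq R(n')$ for every $n' \in h_i(n)$, which is (\ref{lower}). By U0 and U1, $h_i(n)$ contains a copy $n'$ of $n$ in a subtree of $T_n$. The predecessors of $n'$ are copies of predecessors of $n$, so $|K(h_i(n))| \leq |R(n')| \leq d(n') \leq d(n)$. \hfill $\Box$

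\begin{theo}[Foo and Schipper, 2026]\label{Kuhn} Let $i$ be a player with perfect recall in a game of the extensive form with unawareness. Then each mixed strategy of $i$ is equivalent to some behavior strategy of $i$.
\end{theo}

\noindent \textsc{Proof. } Given $\sigma_i$, let $\beta_i(h)$ be the distribution of $s_i(h)$ under $\sigma_i$ conditional on $S_i[K(h)]$, or the uniform distribution on $A_i(h)$ if this event has probability zero. In either case, for every move $(h, a)$,
\begin{equation}\label{step}
\sigma_i\big(S_i[K(h) \cup \{(h, a)\}]\big) = \sigma_i\big(S_i[K(h)]\big) \, \beta_i(h)(a).
\end{equation}

Fix $n \in \mathbf{N}$. Let $(h^0, a^0), \dots, (h^{L-1}, a^{L-1})$ be the successive moves of $i$ on the path to $n$, and put $R^\ell := \{(h^k, a^k) : k < \ell\}$. For $\ell < L$, Lemma~\ref{bounds}, applied to the node at which $(h^\ell, a^\ell)$ is made, gives
\begin{equation*}
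R^\ell \subseteq K(h^\ell) \quad \mbox{and} \quad |K(h^\ell)| \leq \ell.
\end{equation*}
We claim that $K(h^\ell) = R^\ell$ and that this set has exactly $\ell$ elements. Suppose the claim holds for all $k < \ell$. Then $K(h^0), \dots, K(h^{\ell-1})$ have different sizes, so $h^0, \dots, h^{\ell-1}$ are distinct. Hence $|R^\ell| = \ell$, and the inclusion is an equality. The claim follows by induction.

Equation (\ref{step}) now reads $\sigma_i(S_i[R^{\ell+1}]) = \sigma_i(S_i[R^\ell]) \, \beta_i(h^\ell)(a^\ell)$. Since $S_i[R^0] = S_i$ and $R^L = R(n)$, the two probabilities in (\ref{reach}) are equal. \hfill $\Box$\\

This completes the proof. The characterization of recall from which Foo and Schipper start can be read off afterwards.

\begin{rem} Every $n \in \mathbf{D}_i$ lies on the path to one of its successors, so the claim gives $R(n) = K(h_i(n))$. It also shows that a move $(h, a) \in R(n)$ is preceded by exactly $|K(h)|$ moves of $i$. Hence, under perfect recall, nodes with the same information set have the same moves in the same order, even if they lie in incomparable trees, and no information set is met twice along a path.
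\end{rem}

\subsection{Conditions for a Characterization}

Kuhn (1953) also proved that perfect recall is necessary in standard games. Foo and Schipper show that it is not necessary under unawareness. Their examples involve actions of which the mover is unaware, and hence nodes that no strategy profile reaches. When the player's decision nodes can be reached, the two bounds of Lemma~\ref{bounds} are exactly what is needed.

\begin{theo}\label{converse} Assume I2 and I4, but not necessarily U0 or U1. Suppose that each node in $\mathbf{D}_i$ is reached by some profile of pure strategies and that $|A_i(h)| \geq 2$ for all $h \in H_i$. Then each mixed strategy of $i$ is equivalent to some behavior strategy if and only if (\ref{lower}) and (\ref{upper}) hold.
\end{theo}

\noindent \textsc{Proof. } ``$\Leftarrow$'': The proof of Theorem~\ref{Kuhn} used U0, U1, and I6 only through (\ref{lower}) and (\ref{upper}).

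``$\Rightarrow$'': Fix $h \in H_i$ and $a \in A_i(h)$, and put $E := S_i[\{(h, a)\}]$. Let $\sigma_i$ have full support and let $\beta_i$ be equivalent to it. Consider any $n$ with $h_i(n) = h$ and a profile $(s_i, s_{-i})$ that reaches $n$; in particular $S_i[R(n)] \neq \emptyset$. Apply (\ref{reach}) to $n$ and to the immediate successor of $n$ determined by $a$ and $s_{-i}$. Dividing the two equalities gives
\begin{equation}\label{cond}
\sigma_i(E \mid S_i[R(n)]) = \beta_i(h)(a).
\end{equation}

Choose $n^*$ with $h_i(n^*) = h$ such that no predecessor of $n^*$ has information set $h$. Then $R(n^*)$ leaves the action at $h$ free. By (\ref{cond}), for every $\sigma_i$ with full support,
\begin{equation*}
0 < \sigma_i(E \mid S_i[R(n^*)]) = \sigma_i(E \mid S_i[R(n)]) < 1.
\end{equation*}
If some pure strategy belonged to just one of $S_i[R(n^*)]$ and $S_i[R(n)]$, then doubling its weight and renormalizing would change just one of these conditional probabilities. So $S_i[R(n)] = S_i[R(n^*)]$.

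Since each information set has at least two actions, a nonempty set $S_i[R]$ determines $R$, namely as the set of moves common to all its members. Thus $R(n) = R(n^*)$ whenever $h_i(n) = h$. By I2 this includes all nodes in $h$, so $K(h) = R(n)$ whenever $h_i(n) = h$. Both (\ref{lower}) and (\ref{upper}) follow. \hfill $\Box$\\

Under U0 and U1 the bound (\ref{upper}) is automatic, and Theorem~\ref{converse} characterizes perfect recall. Foo and Schipper (2026, Theorem 2) state a characterization under a different assumption. They require at least two actions at each decision node, together with a condition I8 by which a player's information sets along any one path lie in one tree. The next example shows that I8 cannot take the place of reachability.

\begin{rem} At the root of $\bar{T}$, player 2 alone chooses left, middle, or right. Left and middle end the game. After right, player 1 alone chooses $a$ or $b$ and then, having forgotten this choice, $c$ or $d$. Her information sets lie in $\bar{T}$. The only other tree $T$ consists of the root and the terminal nodes after left and middle. At both copies of the root, player 2's information set consists of the root of $T$. All axioms of Foo and Schipper other than I6 hold, including I8, and each active player has at least two actions. Player 2 has one information set and can never play right. So each mixed strategy of either player is equivalent to a behavior strategy, although player 1 lacks perfect recall.
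\end{rem}

Thus the necessity part of their Theorem 2 requires an additional hypothesis. Its proof selects an opponents' profile that allows a given node to be reached, and in the example there is none. Their Theorem 1 is not affected.

\subsection{Equivalence in Realization of Nodes}

A node $n \in \mathbf{N}$ \emph{occurs} with a strategy profile if the profile reaches the copy of $n$ in $\bar{T}$. Two strategies of $i$ are \emph{realization-equivalent} if, against each $s_{-i}$, every node occurs with the same probability under both. Applying Theorem~\ref{Kuhn} to the nodes of $\bar{T}$, we recover Corollary 2 of Foo and Schipper (2026).

\begin{cor} If player $i$ has perfect recall, then each of her mixed strategies is realization-equivalent to some behavior strategy.
\end{cor}

\subsection{T-Partial Games and T-Partial Strategies}

The \emph{$T$-partial game} consists of $T$ and all trees obtained from it by repeatedly passing from a tree to one that contains the information set at one of its nodes. Its strategies are called \emph{$T$-partial strategies}. This game retains entire trees together with their information sets, so $R$, $K$, and $d$ are unchanged on it. Hence the proof of Theorem~\ref{Kuhn} applies verbatim, and we recover Corollary 4 of Foo and Schipper (2026).

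\begin{cor} If player $i$ has perfect recall, then for all $T \in \mathbf{T}$ each of her $T$-partial mixed strategies is equivalent to some $T$-partial behavior strategy.
\end{cor}

\section{Discussion\label{discussion}}

Foo and Schipper present Nondelusion as a complement to perfect recall: one condition prevents the player from forgetting events and the other from inventing them. The proof above shows how little of the second is required. It suffices that she does not overestimate \emph{how often} she has moved. Their example of the failure of Kuhn's Theorem without U1 (their Figure 8) violates this in the smallest possible way. Player 2 arrives at his first move convinced that he has moved once already, so that $d(n) = 0$ while $|K(h_2(n))| = 1$.

False beliefs about other players need not do any harm. Suppose player 1 chooses left, middle, or right, and player 2 then moves once, always with the same actions. Let player 2 be unaware of right, so that his information set always consists of the nodes after left and middle in a tree that omits right. Then U1 fails at the node after right. Yet player 2 has no past moves and remembers none, so (\ref{lower}) and (\ref{upper}) hold for him. The counting argument therefore applies to a strictly larger class of games than the one for which Theorem~\ref{Kuhn} was originally proved.

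\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}

\item Feinberg, Y. (2021). Games with unawareness, \emph{B.E. Journal of Theoretical Economics} 21, 433--488.

\item Foo, K.V. and B.C. Schipper (2026). Kuhn's Theorem for games of the extensive form with unawareness, arXiv:2503.03788, version of April 16, 2026.

\item Halpern, J.Y. and L.C. R\^{e}go (2014). Extensive games with possibly unaware players, \emph{Mathematical Social Sciences} 70, 42--58.

\item Heifetz, A., M. Meier, and B.C. Schipper (2013). Dynamic unawareness and rationalizable behavior, \emph{Games and Economic Behavior} 81, 50--68.

\item Koller, D. and N. Megiddo (1992). The complexity of two-person zero-sum games in extensive form, \emph{Games and Economic Behavior} 4, 528--552.

\item Kuhn, H.W. (1953). Extensive games and the problem of information, in: H.W. Kuhn and A.W. Tucker (eds.), \emph{Contributions to the Theory of Games II}, Princeton University Press, 193--216.

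\item Maschler, M., E. Solan, and S. Zamir (2013). \emph{Game Theory}, Cambridge University Press.

\item Osborne, M.J. and A. Rubinstein (1994). \emph{A Course in Game Theory}, MIT Press.

\item Schipper, B.C. (2021). Discovery and equilibrium in games with unawareness, \emph{Journal of Economic Theory} 198, 105365.

\item Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games, \emph{International Journal of Game Theory} 4, 25--55.

\item Streufert, P.A. (2012). Specifying nodes as sets of actions, Research Report 2012-2, Department of Economics, University of Western Ontario.

\item von Stengel, B. (1996). Efficient computation of behavior strategies, \emph{Games and Economic Behavior} 14, 220--246.

\end{list}

\end{document}
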